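\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MD}{\textsc{Metric Dimension}\xspace}
\newcommand{\GS}{\textsc{Geodetic Set}\xspace}
\newcommand{\SAT}{\textsc{3-SAT}\xspace}
\newcommand{\vc}{\mathtt{vc}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newcommand{\problem}[3]{\par\smallskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\smallskip}

\title{Metric Dimension and Geodetic Set Parameterized by Vertex Cover:\\ Short Proofs of the Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
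A set $S$ of vertices of a graph is \emph{resolving} if every vertex is determined by its distances to the members of $S$. It is \emph{geodetic} if the shortest paths between its members cover all vertices. \MD and \GS ask for such sets of size at most $k$. Foucaud, Galby, Khazaliya, Li, Mc~Inerney, Sharma, and Tale showed that, under the Exponential Time Hypothesis, neither problem has a $2^{o(\vc^2)}\cdot n^{\OO(1)}$-time algorithm, or a kernel with $2^{o(\vc)}$ vertices that does not increase $k$, even on graphs of bounded diameter. Here $\vc$ is the vertex cover number.

We give a short, self-contained proof of this theorem. For \MD, we use a split graph and need no identifying gadgets. For \GS, one vertex adjacent to the rest of the vertex cover replaces the case analysis of shortest paths. The graphs have diameter at most $3$ and $4$, respectively. The reductions are unconditional, and also give lower bounds under the weaker Satisfiability Hypothesis.
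\end{abstract}

\section{Introduction}

This article concerns two problems in which a few chosen vertices must account for a whole graph through its shortest-path metric.

\problem{\MD}{An $n$-vertex graph $G$ and an integer $k$.}{Is there a set $S$ of at most $k$ vertices such that the vectors $(d(u,v))_{u\in S}$, for $v\in V(G)$, are pairwise distinct?}

\problem{\GS}{An $n$-vertex graph $G$ and an integer $k$.}{Is there a set $S$ of at most $k$ vertices such that every vertex of $G$ is on a shortest path with both ends in $S$?}

Foucaud et al.~\cite{FGK25} studied both problems with the vertex cover number $\vc$ as the parameter. Short arguments about twins gave them algorithms with running time $2^{\OO(\vc^2)}\cdot n^{\OO(1)}$ and kernels with $2^{\OO(\vc)}$ vertices. Their main theorem gives matching lower bounds on graphs of bounded diameter under the Exponential Time Hypothesis (ETH). We reprove it in the following form, in which the restriction to split graphs and the two diameter bounds are by-products of the simpler constructions.

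\begin{theorem}\label{thm:main}
Assuming the ETH, neither \MD nor \GS has
\begin{itemize}
\item an algorithm with running time $2^{o(\vc^2)}\cdot n^{\OO(1)}$, or
\item a kernelization that does not increase $k$ and returns a graph with $2^{o(\vc)}$ vertices.
\end{itemize}
This holds for \MD on split graphs of diameter at most $3$, and for \GS on graphs of diameter at most $4$. It also holds with $\vc+k$ in place of $\vc$.
\end{theorem}

Two refutations of the ETH were announced in October 2026; see~\cite{MIT26} for an account. If they are correct, every statement that assumes the ETH holds vacuously. We make no use of them. The substance of Theorem~\ref{thm:main} is a pair of unconditional reductions from \SAT (Theorems~\ref{thm:md} and~\ref{thm:gs}), which we prove from first principles with the same asymptotic bounds as in~\cite{FGK25}. In line with the general transfer described in~\cite{MIT26}, they remain informative under the Satisfiability Hypothesis (SH)~\cite{SH90}, which the announced algorithms do not contradict.

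\begin{theorem}\label{thm:sh}
Assuming the SH, for every fixed $0<\varepsilon<1$, the conclusions of Theorem~\ref{thm:main} hold with the exponents $\OO(\vc^{2-\varepsilon})$ and $\OO(\vc^{1-\varepsilon})$ in place of $o(\vc^2)$ and $o(\vc)$.
\end{theorem}

We keep the encoding of Foucaud et al.~\cite{FGK25}. The variables are split into $\OO(\sqrt N)$ groups, which we call rows. Every assignment of a row gets a vertex, and these vertices communicate with the clauses through $\OO(\sqrt N)$ ``portal'' vertices that name a row, or a column and a truth value. We also keep their representation of a clause as a pair to be resolved or a vertex to be covered. Most of their proof goes into controlling the rest of the graph, and this is the part that we replace.

For \MD, they attach ten identifying gadgets, each consisting of a binary code and a ``nullifier'' vertex that keeps the code from resolving the wrong pairs. Further pairs of vertices force a choice in each row. The two vertices of a clause have different neighbors among the portals, so a leaf attached to a portal could resolve them. We give these two vertices the \emph{same} portal neighbors, and let them differ at just one extra vertex, shared by all clauses. Every portal can then carry leaves, and the edges that encode the formula also identify the vertices. No codes or nullifiers are needed, and one vertex per row, with one spare, controls the choice of assignments.

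For \GS, we retain their way of placing an assignment at distance $3$ from its own row and at distance $2$ from the other rows. We discard their $g$-vertices and the two pendant edges attached to each group of assignments, and use three global vertices and two leaves instead. One of the three is adjacent to the rest of the vertex cover, so the cover vertices on a shortest path are at most two steps apart. This fact replaces both their five-case analysis of the selection gadget and their computation of distances between forced vertices.

\paragraph{Related Work.}
\MD is NP-hard on split graphs~\cite{ELW15}. Gutin et al.~\cite{GRRW20} ruled out a polynomial kernel for the parameter $\vc+k$ unless the polynomial hierarchy collapses. Their reduction already represents each constraint by a pair of vertices, and it uses identifiers of logarithmic length. Beaudou et al.~\cite{BFLT26} adapted the construction of~\cite{FGK25} to geodetic sets in acyclic digraphs. The three-part form of \SAT used there, in~\cite{FGK25}, and here is due to Lampis, Melissinos, and Vasilakis~\cite{LMV23}. Expressing disjointness of sets as distance $3$ in a split graph is a known device from lower bounds for computing the diameter~\cite{BCH16}.

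\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph theory.}
We write $[t]=\{1,\dots,t\}$, $N(v)$ for the set of neighbors of $v$, and $d(u,v)$ for distance. A \emph{leaf} is a vertex of degree one. A \emph{vertex cover} is a set of vertices meeting every edge, and $\vc(G)$ is the least size of one. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

\paragraph{Metric Dimension and Geodetic Set.}
A vertex $u$ \emph{resolves} a pair $v,v'$ if $d(u,v)\ne d(u,v')$. Two leaves with the same neighbor are resolved by no third vertex, so every resolving set contains one of them. A leaf is never an inner vertex of a path, so every geodetic set contains all leaves.

\paragraph{Parameterized Complexity.}
A \emph{kernelization} maps an instance in polynomial time to an equivalent instance of the same problem, of size bounded by a function of the parameter. The ETH excludes a $2^{o(N)}$-time algorithm for \SAT on $N$ variables. We use the SH in the following equivalent form~\cite[Section~2]{MIT26}: for no $\varepsilon>0$ can \SAT be solved in time $2^{\OO(N^{1-\varepsilon})}$.

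\paragraph{\textsc{3-Partitioned-3-SAT}.}
Both reductions begin with the same preparation. Let $\varphi$ be a \SAT formula on $N$ variables. As usual, each clause has one to three literals and no clause is repeated. Put $s=\max\{2,\lceil\sqrt N\rceil\}$. After adding unused variables, name the variables $x_{i,j}$ with $i,j\in[s]$.

Replace every variable $x$ by three copies $x^1,x^2,x^3$, and let the $\delta$-th literal of each clause use the copy with superscript $\delta$. Add the two-literal clauses $x^1\to x^2$, $x^2\to x^3$, and $x^3\to x^1$, which say that the copies are equal. The resulting formula is satisfiable if and only if $\varphi$ is. Its set $C$ of clauses has size $\OO(N^3)$, and \emph{every clause has at most one literal with each superscript}.

Define the sets of \emph{rows} and of \emph{signed columns} by
\[
R=[3]\times[s],\qquad Q=[3]\times[s]\times\{0,1\}.
\]
The literal ``$x^\delta_{i,j}=b$'' has row $(\delta,i)$ and signed column $(\delta,j,b)$. For a set $L$ of literals, let $\row(L)\subseteq R$ and $\col(L)\subseteq Q$ collect their rows and signed columns, and let $\bar L$ be the set of their negations.

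For $r=(\delta,i)\in R$, let $A_r$ be the set of the $2^s$ assignments to $x^\delta_{i,1},\dots,x^\delta_{i,s}$, and let $A=\bigcup_{r\in R}A_r$. We view a clause as its set of literals, and $a\in A$ as the set of the $s$ literals that it makes true. We say that $a$ \emph{satisfies} $c$ if $a\cap c\neq\emptyset$. Thus $\varphi$ is satisfiable if and only if one can choose at most one member of each $A_r$ so that every $c\in C$ is satisfied by a chosen member.

\begin{lemma}\label{lem:enc}
For $a\in A_r$ and $c\in C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $a$ satisfies $c$;
\item[(ii)] $r\in\row(c)$ and $\col(a)\cap\col(c)\neq\emptyset$;
\item[(iii)] $r\in\row(c)$ and $\col(a)\cap\col(\bar c)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=(\delta,i)$. If $r\notin\row(c)$, all three statements are false. Otherwise, the unique literal of $c$ with superscript $\delta$ is ``$x^\delta_{i,j}=b$'' for some $j,b$. The other literals of $c$ play no role, because all literals of $a$ have superscript $\delta$. Each statement now says that $a$ gives $x^\delta_{i,j}$ the value $b$.
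\end{proof}

\section{Metric Dimension: Lower Bounds on Split Graphs}

The goal of this section is the following reduction.

\begin{theorem}\label{thm:md}
From a \SAT formula on $N$ variables, one can compute in time $2^{\OO(\sqrt N)}$ an equivalent instance $(G,k)$ of \MD in which $G$ is a split graph of diameter at most $3$ and $\vc(G)+k=\OO(\sqrt N)$.
\end{theorem}

The lower bounds follow by the standard argument, as in~\cite{FGK25}.

\begin{corollary}\label{cor:md}
Theorems~\ref{thm:main} and~\ref{thm:sh} hold for \MD.
\end{corollary}
\begin{proof}
The instance given by Theorem~\ref{thm:md} has $n=2^{\OO(\sqrt N)}$ vertices and satisfies $\vc+k\le\gamma\sqrt N$ for a constant $\gamma$. Let $p$ stand for either $\vc$ or $\vc+k$. In the bounds below we may take $f$ to be nondecreasing and at least $1$.

An algorithm with running time $2^{f(p)}\cdot n^{\OO(1)}$ solves \SAT in time $2^{f(\gamma\sqrt N)+\OO(\sqrt N)}$. This is $2^{o(N)}$ if $f(p)=o(p^2)$, and $2^{\OO(N^{1-\varepsilon/2})}$ if $f(p)=\OO(p^{2-\varepsilon})$.

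Suppose instead that a kernelization returns a graph with at most $2^{f(p)}$ vertices and a budget $k'\le k$. Testing all its vertex sets of size at most $k'$ solves \SAT in total time $2^{\OO(\sqrt N\cdot f(\gamma\sqrt N))}$. This is $2^{o(N)}$ if $f(p)=o(p)$, and $2^{\OO(N^{1-\varepsilon/2})}$ if $f(p)=\OO(p^{1-\varepsilon})$.
\end{proof}

\subsection{Reduction}

Let $U=R\cup Q$. Give each $a\in A_r$ and each $c\in C$ a \emph{label}, which is a subset of $U$:
\[
\lambda(a)=\{r\}\cup\col(a),\qquad \lambda(c)=(R\setminus\row(c))\cup\col(\bar c).
\]
By Lemma~\ref{lem:enc}(iii), $a$ satisfies $c$ exactly when their labels are disjoint.

The graph $G$ consists of a clique
\[
K=U\cup\{z,w_0\}\cup\{w_r: r\in R\}
\]
and an independent set $I$ with the following vertices and neighborhoods.
\begin{center}
\begin{tabular}{lll}
\toprule
For each & Vertices of $I$ & Neighborhood\\
\midrule
$u\in U$ & leaves $y_u,y'_u$ & $\{u\}$\\
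$r\in R$ and $a\in A_r$ & $a$ & $\lambda(a)\cup\{z,w_r\}$\\
$c\in C$ & $c$ & $\lambda(c)$\\
 & $c'$ & $\lambda(c)\cup\{z\}$\\
\bottomrule
\end{tabular}
\end{center}
The budget is $k=|U|+|R|=12s$.

\subsection{Correctness of the Reduction}

Every vertex of $I$ has a neighbor in $K$, so all distances can be read from the table. A vertex of $I$ and a vertex of $K$ are at distance $1$ if they are adjacent, and $2$ otherwise. Two vertices of $I$ are at distance $2$ if they have a common neighbor, and $3$ otherwise.

Put $W_r=A_r\cup\{w_r\}$ for $r\in R$, and $W_0=\{w_0\}$.

\begin{lemma}\label{lem:md}
The construction has the following properties.
\begin{enumerate}
\item[(a)] The set $U$, its singletons, and the labels $\lambda(v)$ for $v\in A\cup C$ are pairwise distinct.
\item[(b)] For distinct $r,t\in R\cup\{0\}$, only vertices of $W_r\cup W_t$ resolve the pair $w_r,w_t$.
\item[(c)] For $c\in C$, the pair $c,c'$ is resolved by no leaf and by no $w_r$ with $r\in R\cup\{0\}$. It is resolved by $a\in A$ if and only if $a$ satisfies $c$.
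\end{enumerate}
\end{lemma}
\begin{proof}
(a) The label of an assignment has one row and $s$ signed columns. The label of a clause has between $3s-3\ge3$ and $3s-1$ rows. So labels of different kinds differ, and no label is $U$ or a singleton. Clearly $\lambda(a)$ determines $a$. Also, $\lambda(c)$ determines $\row(c)$ and $\col(c)$, and matching their elements by superscript recovers $c$.

(b) A vertex outside $W_r\cup W_t$ is at distance $1$ from both $w_r$ and $w_t$ if it lies in $K$, and at distance $2$ from both if it lies in $I$.

(c) The neighborhoods of $c$ and $c'$ differ only in $z$. Hence a third vertex that resolves them is $z$ or a neighbor of $z$ in $I$, which excludes the leaves and the vertices $w_r$. For $a\in A$, we have $d(a,c')=2$ through $z$. The distance $d(a,c)$ is $3$ if $\lambda(a)\cap\lambda(c)=\emptyset$, that is, if $a$ satisfies $c$, and it is $2$ otherwise.
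\end{proof}

\begin{lemma}\label{lem:md-forward}
If $\varphi$ is satisfiable, then $G$ has a resolving set of size $k$.
\end{lemma}
\begin{proof}
Choose $a_r\in A_r$ for each $r\in R$ so that all clauses are satisfied, and let
\[
S=\{y_u:u\in U\}\cup\{a_r:r\in R\}.
\]
Each vertex of $S$ is the only vertex at distance $0$ from itself, and each $u\in U$ is the only vertex at distance $1$ from $y_u$. For any other vertex $v$, the set $\{u\in U: d(y_u,v)=2\}$ equals $U$ if $v\in K$, and $N(v)\cap U$ if $v\in I$. By Lemma~\ref{lem:md}(a), it remains to resolve the pairs $c,c'$ and the pairs inside $K\setminus U$.

Each pair $c,c'$ is resolved by an $a_r$ that satisfies $c$. Among the $3s>1$ chosen assignments, $z$ is adjacent to all, $w_0$ to none, and $w_r$ only to $a_r$. So the pairs inside $K\setminus U$ are resolved too.
\end{proof}

\begin{lemma}\label{lem:md-backward}
If $G$ has a resolving set $S$ of size at most $k$, then $\varphi$ is satisfiable.
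\end{lemma}
\begin{proof}
The set $S$ meets each of the $|U|$ pairs $\{y_u,y'_u\}$. By Lemma~\ref{lem:md}(b), it also meets at least $|R|$ of the $|R|+1$ sets $W_r$. All these sets are disjoint and $k=|U|+|R|$. So $S$ consists of leaves and of at most one vertex from each $W_r$. By Lemma~\ref{lem:md}(c), a vertex of $S$ that resolves $c,c'$ must then be an assignment that satisfies $c$. Thus $S\cap A$ has at most one member in each $A_r$ and satisfies every clause.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:md}]
Lemmas~\ref{lem:md-forward} and~\ref{lem:md-backward} give the equivalence. The graph is split and has diameter at most $3$. The clique $K$ is a vertex cover of size $12s+2$, and $k=12s$. There are $\OO(s2^s+N^3)=2^{\OO(\sqrt N)}$ vertices, and the construction takes time polynomial in this number.
\end{proof}

\section{Geodetic Set: Lower Bounds on Graphs of Diameter Four}

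We now prove the counterpart of Theorem~\ref{thm:md}.

\begin{theorem}\label{thm:gs}
From a \SAT formula on $N$ variables, one can compute in time $2^{\OO(\sqrt N)}$ an equivalent instance $(G,k)$ of \GS in which $G$ has diameter at most $4$ and $\vc(G)+k=\OO(\sqrt N)$.
\end{theorem}

Geodetic sets can also be recognized in polynomial time, so the proof of Corollary~\ref{cor:md} applies unchanged.

\begin{corollary}\label{cor:gs}
Theorems~\ref{thm:main} and~\ref{thm:sh} hold for \GS.
\end{corollary}

\subsection{Reduction}

We start again from the sets $R,Q,A,C$ of Section~\ref{sec:prelim}. The graph $G$ has the vertex cover
\[
X=R\cup Q\cup\{w_r:r\in R\}\cup\{z,h_1,h_2\}.
\]
The edges inside $X$ are as follows.
\begin{itemize}
\item The vertex $z$ is adjacent to all other vertices of $X$.
\item The set $R$ is a clique, and each $w_r$ is adjacent to all of $R\setminus\{r\}$.
\item Both $h_1$ and $h_2$ are adjacent to all of $Q$.
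\end{itemize}
The remaining vertices form an independent set, with the following neighborhoods.
\begin{center}
\begin{tabular}{lll}
\toprule
For each & Vertex & Neighborhood\\
\midrule
$u\in R\cup\{h_1,h_2\}$ & leaf $y_u$ & $\{u\}$\\
$r\in R$ and $a\in A_r$ & $a$ & $\col(a)\cup\{w_r,h_1,h_2\}$\\
$c\in C$ & $c$ & $\row(c)\cup\col(c)$\\
\bottomrule
\end{tabular}
\end{center}
The budget is the number of leaves plus the number of rows: $k=(|R|+2)+|R|=6s+2$.

\subsection{Correctness of the Reduction}

We need only two facts about distances.

\begin{lemma}\label{lem:gs}
The construction has the following properties.
\begin{enumerate}
\item[(a)] Any two vertices of $X$ are at distance at most $2$.
\item[(b)] Let $a\in A_r$ and $x\in R\cup Q$. Then $d(a,x)=3$ if $x=r$, and $d(a,x)\le2$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex $z$ gives (a). For (b), the vertex $a$ reaches $Q$ in two steps through $h_1$, and $R\setminus\{r\}$ in two steps through $w_r$. No neighbor of $a$ is equal or adjacent to $r$, and $(a,w_r,z,r)$ is a path.
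\end{proof}

\begin{lemma}\label{lem:gs-backward}
If $G$ has a geodetic set $S$ of size at most $k$, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
We first show that $S$ meets $W_r=A_r\cup\{w_r\}$ for every $r\in R$. Otherwise, $w_r$ lies on a shortest path with both ends outside $W_r$. Walk along this path from $w_r$ in both directions, and let $x,x'$ be the first vertices outside $W_r$. They have neighbors in $W_r$, so they lie in $X$. By Lemma~\ref{lem:gs}(a), the subpath between them is $(x,w_r,x')$. But the neighbors of $w_r$ outside $A_r$ lie in the clique $R\cup\{z\}$, so this subpath is not shortest, a contradiction.

Since $S$ also contains all leaves, it consists of the leaves and exactly one vertex from each $W_r$. In particular, it avoids $C$ and $Q$.

Now let $c\in C$. It is an inner vertex of a shortest path $P$ with ends in $S$. Its two neighbors on $P$ are nonadjacent vertices of $R\cup Q$. As $R$ is a clique, one of them is some $q\in Q$; call the other $x$. Since $q\notin S$, the path continues past $q$, so it has a subpath
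\[
(a,q,c,x)\qquad\text{with } d(a,x)=3.
\]
By Lemma~\ref{lem:gs}(a), neither $a$ nor any vertex beyond it on $P$ lies in $X$. As $X$ is a vertex cover, $P$ ends at $a$. Hence $a\in S\setminus X$. No leaf is adjacent to $q$, so $a\in A_r$ for some $r$, and Lemma~\ref{lem:gs}(b) gives $x=r$. Therefore $r\in\row(c)$ and $q\in\col(a)\cap\col(c)$, and $a$ satisfies $c$ by Lemma~\ref{lem:enc}(ii). Thus $S\cap A$ has at most one member in each $A_r$ and satisfies every clause.
\end{proof}

\begin{lemma}\label{lem:gs-forward}
If $\varphi$ is satisfiable, then $G$ has a geodetic set of size $k$.
\end{lemma}
\begin{proof}
Choose $a_r\in A_r$ for each $r\in R$ so that all clauses are satisfied. Let $S$ consist of these vertices and all leaves. Consider the following paths of length $4$:
\begin{itemize}
\item $(y_{h_1},h_1,v,h_2,y_{h_2})$ for each $v\in A\cup Q$;
\item $(a_r,w_r,z,r,y_r)$ for each $r\in R$;
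\item $(a_r,q,c,r,y_r)$ for each $c\in C$, where $a_r$ satisfies $c$ and $q\in\col(a_r)\cap\col(c)$.
\end{itemize}
Paths of the third kind exist by Lemma~\ref{lem:enc}(ii). Paths of the first kind are shortest because $h_1$ and $h_2$ are nonadjacent, and the others are shortest because $d(a_r,r)=3$. All have their ends in $S$, and together they contain every vertex of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Lemmas~\ref{lem:gs-backward} and~\ref{lem:gs-forward} give the equivalence. Every vertex is within distance $2$ of $z$, so the diameter is at most $4$. We have $\vc(G)\le|X|=12s+3$ and $k=6s+2$. As before, $G$ has $\OO(s2^s+N^3)$ vertices and is built in time $2^{\OO(\sqrt N)}$.
\end{proof}

Corollaries~\ref{cor:md} and~\ref{cor:gs} together prove Theorems~\ref{thm:main} and~\ref{thm:sh}.

\section{Conclusion}

Both proofs are short because the vertex cover has small diameter: it is a clique in the first graph, and it has a dominating vertex in the second. Two questions remain. Does the lower bound for \GS hold on graphs of diameter $3$? And can the announced algorithms for \SAT be used to solve either problem in time $2^{o(\vc^2)}\cdot n^{\OO(1)}$? By Theorem~\ref{thm:sh}, saving a fixed power of $\vc$ in the exponent would refute the SH.

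\begin{thebibliography}{9}

\bibitem{BFLT26}
L.~Beaudou, F.~Foucaud, L.~Lorieau, and P.~Tale.
Structural parameterizations of Geodetic Set on directed (acyclic) graphs.
arXiv:2606.26414, 2026.

\bibitem{BCH16}
M.~Borassi, P.~Crescenzi, and M.~Habib.
Into the square: On the complexity of some quadratic-time solvable problems.
\emph{Electronic Notes in Theoretical Computer Science}, 322:51--67, 2016.

\bibitem{ELW15}
L.~Epstein, A.~Levin, and G.~J. Woeginger.
The (weighted) metric dimension of graphs: Hard and easy cases.
\emph{Algorithmica}, 72(4):1130--1171, 2015.

\bibitem{FGK25}
F.~Foucaud, E.~Galby, L.~Khazaliya, S.~Li, F.~Mc~Inerney, R.~Sharma, and P.~Tale.
Metric Dimension and Geodetic Set parameterized by vertex cover.
In \emph{Proc.\ STACS 2025}, volume 327 of \emph{LIPIcs}, pages 33:1--33:20, 2025.
Full version: arXiv:2405.01344.

\bibitem{GRRW20}
G.~Gutin, M.~S. Ramanujan, F.~Reidl, and M.~Wahlstr\"om.
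Alternative parameterizations of Metric Dimension.
\emph{Theoretical Computer Science}, 806:133--143, 2020.

\bibitem{LMV23}
M.~Lampis, N.~Melissinos, and M.~Vasilakis.
Parameterized Max Min Feedback Vertex Set.
In \emph{Proc.\ MFCS 2023}, volume 272 of \emph{LIPIcs}, pages 62:1--62:15, 2023.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{SH90}
R.~E. Stearns and H.~B. Hunt~III.
Power indices and easier hard problems.
\emph{Mathematical Systems Theory}, 23:209--225, 1990.

\end{thebibliography}

\end{document}
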